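\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Fb}{\overline{\mathcal{F}}}
\newcommand{\FOP}{\mathrm{FOP}}
\newcommand{\NFOP}{\mathrm{NFOP}}
\newcommand{\Av}{\operatorname{Av}}
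\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Measures and the Functional Order Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{higher arity stability, ultraproducts, Gowers norms, hypergraph regularity}

\begin{abstract}
Goldbring and Towsner related stability to the $\sigma$-algebra which controls the second Gowers norm. We prove an exact form of this connection in every arity. A $(k+1)$-ary relation omits the functional order property $\FOP_k$ if and only if, for every choice of measures, there is one countable partition on whose parts all slices of the relation have lower arity. There is also a version for real-valued functions, with an explicit bound on the number of parts. We deduce the hypergraph and arithmetic regularity lemmas of Terry and Wolf, previously known for $k=2$, for all $k$. We also show that averaging and Keisler randomization preserve $\NFOP_k$, which answers a question of Chernikov and Towsner.
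\end{abstract}

\maketitle

\section{Introduction}

An ultraproduct of finite structures carries a measure on each of its cartesian powers, and much of the combinatorics of the finite structures is recorded by the $\sigma$-algebras $\B_{k,k-1}$, generated by the sets of $k$-tuples which ignore some coordinate. Goldbring and Towsner \cite{GT} introduced approximate measure logic as a setting for such arguments. Building on Hrushovski \cite{Hr}, they proved that a binary relation lies in $\B_{2,1}$, up to a null set, exactly when it can be approximated in measure by definable stable relations \cite[\S7.2]{GT}. They also showed that $\B_{k,k-1}$ controls the $k$-th Gowers norm for every $k$ \cite[\S7.4]{GT}.

The first of these theorems is confined to two variables, and it sees stability only up to approximation: the order on $[0,1]$ is unstable, but lies in $\B_{2,1}$. The purpose of this paper is to remove both limitations. The notion of stability we use is $\NFOP_k$, the absence of the functional order property of Terry and Wolf \cite{TW1,TW2} (Definition \ref{df:fop}); $\NFOP_1$ is ordinary stability. For definable sets, our main result reads as follows.

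\begin{thm}\label{thm:intro}
Let $\M$ be a Fubini structure in the sense of \cite{GT}, with $\mu(M)=1$, and let $R\subseteq M^k\times M$ be definable and $\NFOP_k$. Then $M^k$ has a countable measurable partition such that, on each part, every slice $R_b$ agrees almost everywhere with a set in $\B_{k,k-1}$. If $R$ has $\FOP_k$, this conclusion fails in an ultraproduct of finite samples of $R$.
\end{thm}

The full statement is Theorem \ref{thm:main}. It also covers $[0,1]$-valued functions, and it gives finite partitions with error $\epsilon$ and no exceptional part. For relations, the number of parts is polynomial in $1/\epsilon$. When $k=1$ this is the familiar structure of measures on stable formulas \cite{Ke,MP} and the stable regularity lemma \cite{MS,CCP,CoT2}.

The strongest previous results in higher arity that we know of are these. Chernikov and Towsner \cite{CT1} showed that finite $\mathrm{VC}_k$-dimension, a weaker hypothesis than $\NFOP_k$, implies measurability with respect to $\B_{k+1,k}$ and is preserved by averaging. Terry and Wolf showed that $\NFOP_2$ characterizes the hereditary classes of $3$-uniform hypergraphs having regular decompositions with ``linear error'' \cite{TW2}, and proved a corresponding quadratic regularity lemma in $\mathbb{F}_p^n$ \cite{TW1}. Abd Aldaim, Conant and Terry \cite{ACT} developed the model theory of $\NFOP_k$ for all $k$, without measures. We go beyond these results in three directions.
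\begin{itemize}
\item Averages of an $\NFOP_k$ class of functions are $\NFOP_k$, and so is the Keisler randomization of an $\NFOP_k$ theory (Theorem \ref{thm:av} and Corollary \ref{cor:rand}). This was asked in \cite[Question 3]{CT2}.
\item For every $k\geq2$, being $\NFOP_k$ in each variable is equivalent to a regularity lemma for finite $(k+1)$-ary functions whose error is confined to sets built from $(k-1)$-ary data (Theorem \ref{thm:finite}).
\item For every $k$ and every prime $p$, an $\NFOP_k$ subset of $\mathbb{F}_p^n$ is described by polynomials of degree $k$, with error confined to level sets of polynomials of degree $k-1$ (Theorem \ref{thm:arith}).
\end{itemize}
For averages of intersections of sets of lower arity, \cite{CT3} gives a regularity lemma with a finer kind of error, which we do not recover.

Our method is to attach to a class $\F$ of $(k+1)$-ary functions a class $\partial\F$ of matrices. Conditionally on $\B_{k,k-1}$, a function from $\F$ looks like a matrix from $\partial\F$, and the operation $\partial$ commutes with averaging. The closest precursor is the use of stable reduced graphs in \cite{TW1,TW2}.

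Section \ref{sec:measures} collects the facts about measures that we need, and Section \ref{sec:derived} introduces $\partial\F$. Section \ref{sec:averages} treats averages, Section \ref{sec:partitions} proves the main theorem, and Section \ref{sec:applications} gives the two finitary applications.

Throughout, $k\geq1$, $m=k+1$ and $[n]=\{1,\ldots,n\}$. For a function $f$ on $X\times Y$ and $b\in Y$, the slice $f(\cdot,b)$ is written $f_b$. We identify a relation with its characteristic function. Finite sets carry the normalized counting measure, and ultraproducts are taken along a nonprincipal ultrafilter on $\mathbb{N}$.

\section{Measures and Ultraproducts}\label{sec:measures}

\begin{df}
A product $X=X_1\times\cdots\times X_n$ is \emph{graded} if every finite product of the $X_i$, with repetitions allowed, is equipped with a $\sigma$-algebra and a probability measure $\mu$ so that reordering the factors preserves both, products and sections of measurable sets are measurable, and Fubini's theorem holds.

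For $I\subseteq[n]$, $\B_{n,I}$ is the $\sigma$-algebra of measurable subsets of $X$ depending only on the coordinates in $I$. We write $\B_{n,\ell}$ for the $\sigma$-algebra generated by the $\B_{n,I}$ with $|I|=\ell$.
\end{df}

These are Keisler's graded probability spaces, in partite form. The powers of a Fubini structure of total measure $1$ are graded; here the measurable sets are generated by the sets definable with arbitrary parameters. An ultraproduct of products of finite sets is also graded, using the $\sigma$-algebras generated by the internal sets and the ultralimits of the counting measures. We call this a \emph{Loeb space}. In a Loeb space, the integral of an ultraproduct of uniformly bounded functions is the ultralimit of their integrals, and every bounded measurable function agrees almost everywhere with such an ultraproduct.

For bounded measurable $h:X_1\times\cdots\times X_k\to\mathbb{R}$, the Gowers norm is given by
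\[\|h\|_{U^k}^{2^k}=\int\prod_{\omega\in\{0,1\}^k}h(x_1^{\omega_1},\ldots,x_k^{\omega_k})\,d\mu(x^0,x^1).\]
A \emph{cylinder intersection} is a set $\bigcap_{i\leq k}Z_i$ with $Z_i\in\B_{k,[k]\setminus\{i\}}$. The next lemma is standard; see \cite[\S7.4]{GT}.

\begin{lemma}\label{lem:gowers}
We have $|\int_Zh\,d\mu|\leq\|h\|_{U^k}$ for every cylinder intersection $Z$. Moreover, $\|h\|_{U^k}=0$ if and only if $\E(h\mid\B_{k,k-1})=0$.
\end{lemma}

\begin{lemma}\label{lem:slices}
Let $X_1\times\cdots\times X_m$ be graded, and let $\cG$ be generated by the algebras $\B_{m,[m]\setminus\{j\}}$ with $j\leq k$. If $h$ is bounded and measurable, then for almost every $b\in X_m$ we have $\E(h\mid\cG)_b=\E(h_b\mid\B_{k,k-1})$ almost everywhere.
\end{lemma}
\begin{proof}
Slices of $\cG$-measurable functions are $\B_{k,k-1}$-measurable. Put $g=h-\E(h\mid\cG)$, expand $\int\|g_b\|_{U^k}^{2^k}\,d\mu(b)$, and fix $x^1$. Each factor with $\omega\neq0$ is a $\cG$-measurable function of $(x^0,b)$, so the integral vanishes. Now apply Lemma \ref{lem:gowers} to $g_b$.
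\end{proof}

An \emph{$n$-grid} in $X_1\times\cdots\times X_k$ is a choice of points $x_i^1,\ldots,x_i^n\in X_i$ for each $i$. For $a\in[n]^k$ we write $x^a=(x_1^{a_1},\ldots,x_k^{a_k})$.

\begin{lemma}\label{lem:count}
Let $(E_i)_{i\in I}$ be finitely many measurable subsets of a graded product $X_1\times\cdots\times X_k$. Suppose the functions $p_i=\E(\chi_{E_i}\mid\B_{k,k-1})$ are all positive on a common set of positive measure. Then for every $c:[n]^k\to I$ there is an $n$-grid with $x^a\in E_{c(a)}$ for all $a$.
\end{lemma}
\begin{proof}
Put $p=\min_ip_i$. Integrating over all grids,
\[\int\prod_a\chi_{E_{c(a)}}(x^a)=\int\prod_ap_{c(a)}(x^a)\geq\int\prod_ap(x^a)\geq\Big(\int p\,d\mu\Big)^{n^k}>0.\]
For the equality, replace the factors one at a time: once the variables outside $x^a$ are fixed, every other factor is a $\B_{k,k-1}$-measurable function of $x^a$. The second inequality is Jensen's inequality, used once for each of the $k$ coordinates.
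\end{proof}

\begin{lemma}\label{lem:random}
Let $I$ be finite, $S\subseteq I$, and let $c:[n]^k\to I$ be uniformly random. The expected value of $\|\chi_{\{c\in S\}}-|S|/|I|\|_{U^k}^{2^k}$ is at most $k/n$.
\end{lemma}
\begin{proof}
If $x_i^0\neq x_i^1$ for all $i$, the $2^k$ factors are independent with mean zero. The remaining terms are bounded by $1$ and have proportion at most $k/n$.
\end{proof}

\section{The Derived Class}\label{sec:derived}

A \emph{class} is a nonempty collection $\F$ of functions $f:X_1\times\cdots\times X_k\times Y\to[0,1]$, whose domains may vary. A single function or formula is regarded as a class with one member.

A \emph{sample} of $f$ is a function $f\circ(\pi_1\times\cdots\times\pi_m)$, where the $\pi_i$ are arbitrary maps from nonempty finite sets. An \emph{array} of $\F$ is a limit of samples of members of $\F$ on a fixed finite domain. The arrays on a given domain form a compact set. We write $f\in\Fb$ if every sample of $f$ is an array of $\F$. Thus $\Fb$ contains $\F$ and its arrays, and is closed under ultraproducts.

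\begin{df}\label{df:fop}
The class $\F$ has $\FOP_k$ if there are $\alpha<\beta$ such that, for all $n,s$ and all $c:[n]^k\to[s]$, some array $g$ of $\F$ on $[n]^k\times[s]$ satisfies
\[g(a,j)\geq\beta\ \text{ if }j\leq c(a),\qquad g(a,j)\leq\alpha\ \text{ if }j>c(a).\]
Otherwise $\F$ is $\NFOP_k$. It is \emph{totally} $\NFOP_k$ if it is $\NFOP_k$ whichever of its $m$ variables is placed last.
\end{df}

For formulas, this agrees with the usual definition by compactness and the characterization through partitions of $\omega^k$ in \cite[\S2.1]{ACT}. For symmetric functions, $\NFOP_k$ and totally $\NFOP_k$ coincide.

\begin{df}
The \emph{derived class} $\partial\F$ consists of the finite matrices $H:I\times J\to[0,1]$ such that, for all $n$ and all $c:[n]^k\to I$, the function $H^c(a,j)=H(c(a),j)$ is an array of $\F$.
\end{df}

The $I\times J$ matrices in $\partial\F$ form a compact set, and $\partial\F$ is closed under deleting, repeating and reordering rows and columns.

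\begin{lemma}\label{lem:support}
Let $X=X_1\times\cdots\times X_k$ be graded, let $J$ be finite, and let $f\in\Fb$ be a function on $X\times J$ with measurable slices. Let $(\nu_x)_{x\in X}$ be the conditional distribution of the row $f(x,\cdot)\in[0,1]^J$ given $\B_{k,k-1}$. Then for almost every $x$, every finite matrix whose rows lie in $\supp\nu_x$ belongs to $\partial\F$.
\end{lemma}
\begin{proof}
Fix a countable base for $[0,1]^J$. For each finite sequence $U=(U_i)$ of basic open sets, put $Z_U=\{x:\nu_x(U_i)>0\text{ for all }i\}$. Suppose $x$ lies in none of those $Z_U$ which are null, and let $H$ have its rows in $\supp\nu_x$. If $U_i$ is any basic neighborhood of the $i$-th row, then $x\in Z_U$, so $\mu(Z_U)>0$. Given $c$, Lemma \ref{lem:count} provides a grid with $f(x^a,\cdot)\in U_{c(a)}$ for all $a$. Since the $U_i$ can be arbitrarily small, $H^c$ is an array of $\F$.
\end{proof}

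\begin{lemma}\label{lem:select}
Let $I,J$ be finite and let $\Phi_i:[0,1]^J\to\mathbb{R}$ be continuous for $i\in I$. Suppose that for all $n$ and $c:[n]^k\to I$ there is an array $g$ of $\F$ on $[n]^k\times J$ with $\sum_a\Phi_{c(a)}(g(a,\cdot))\geq0$. Then some $I\times J$ matrix $H\in\partial\F$ satisfies $\sum_i\Phi_i(H(i,\cdot))\geq0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:random} there are $c_n:[n]^k\to I$ with $\|\chi_{\{c_n=i\}}-1/|I|\|_{U^k}\to0$ for each $i$. Choose corresponding arrays $g_n$, and let $c$ and $g\in\Fb$ be the ultraproducts. Then $\E(\chi_{\{c=i\}}\mid\B_{k,k-1})=1/|I|$ by Lemma \ref{lem:gowers}.

Take $\nu_x$ as in Lemma \ref{lem:support}, and let $u_i(x)$ be the maximum of $\Phi_i$ on $\supp\nu_x$. We have $u_i(x)>r$ exactly when $\nu_x(\Phi_i>r)>0$. Hence $u_i$ is $\B_{k,k-1}$-measurable, and $\Phi_i(g(x,\cdot))\leq u_i(x)$ almost everywhere. Therefore
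\[0\leq\int\Phi_{c(x)}(g(x,\cdot))\,d\mu\leq\sum_i\int\chi_{\{c=i\}}u_i\,d\mu=\frac1{|I|}\int\sum_iu_i\,d\mu.\]
So $\sum_iu_i(x)\geq0$ at some $x$ where Lemma \ref{lem:support} applies. Let the $i$-th row of $H$ be a point of $\supp\nu_x$ maximizing $\Phi_i$.
\end{proof}

\begin{df}
An \emph{$(\alpha,\beta)$-ladder of length $s$} is an $s\times s$ matrix $H$ with $H(i,j)\geq\beta$ for $j\leq i$ and $H(i,j)\leq\alpha$ for $j>i$.

A \emph{$\gamma$-tree of depth $d$} in a matrix $H$ consists of rows $a_\sigma$ for $\sigma\in2^d$, and columns $b_\tau$ and reals $r_\tau$ for $\tau\in2^{<d}$, such that $H(a_\sigma,b_\tau)\leq r_\tau$ when $\sigma$ extends $\tau0$ and $H(a_\sigma,b_\tau)\geq r_\tau+\gamma$ when $\sigma$ extends $\tau1$. We let $\dim_\gamma(\F)$ be the supremum of the depths of $\gamma$-trees in members of $\partial\F$.
\end{df}

For a class of relations, $\dim_\gamma(\F)$ is the same for all $\gamma\in(0,1]$; it is the Littlestone dimension of $\partial\F$.

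\begin{prop}\label{prop:equiv}
The following are equivalent:
\begin{enumerate}
\item $\F$ has $\FOP_k$;
\item for some $\alpha<\beta$, $\partial\F$ contains $(\alpha,\beta)$-ladders of every length;
\item $\dim_\gamma(\F)=\infty$ for some $\gamma>0$.
\end{enumerate}
\end{prop}
\begin{proof}
$(2)\Rightarrow(1)$ is immediate. For $(1)\Rightarrow(2)$, let $K_i\subseteq[0,1]^s$ be the closed set of possible $i$-th rows of an $(\alpha,\beta)$-ladder, and apply Lemma \ref{lem:select} with $\Phi_i=-\operatorname{dist}(\cdot,K_i)$.

The equivalence of (2) and (3) is a known fact about matrices; see \cite[Lemma 6.7.9]{Ho} and, for real values, \cite{CoT1}. We recall the argument. Repeated bisection turns a ladder of length $2^d$ into a $(\beta-\alpha)$-tree of depth $d$. Conversely, any coloring of the nodes of a deep enough binary tree with a fixed number of colors has a monochromatic subtree of prescribed depth. Coloring by the approximate value of $r_\tau$, we get arbitrarily deep trees whose two alternatives are always ``$\leq\alpha$'' and ``$\geq\beta$'', for fixed $\alpha<\beta$. Put $\theta=(\alpha+\beta)/2$.

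Pick a row $a_1$ of such a tree. Pass to a deep subtree on whose columns $H(a_1,\cdot)$ is always $\leq\theta$ or always $>\theta$, and let $b_1$ be its root. Keep the ``$\geq\beta$'' half of this subtree in the first case and the ``$\leq\alpha$'' half in the second, and repeat. If $i,j$ are steps of the first kind, then $H(a_i,b_j)$ is $\geq\beta$ for $j<i$ and $\leq\theta$ for $j\geq i$. If they are of the second kind, it is $\leq\alpha$ for $j<i$ and $>\theta$ for $j\geq i$. After reindexing, we obtain arbitrarily long $(\theta,\beta)$-ladders or $(\alpha,\theta)$-ladders.
\end{proof}

For Boolean combinations of formulas, the following is proved in \cite{ACT} by other means.

\begin{cor}\label{cor:comb}
Let $f_1,\ldots,f_q$ be $\NFOP_k$ functions with a common domain, and let $u:[0,1]^q\to[0,1]$ be continuous. Then $u(f_1,\ldots,f_q)$ is $\NFOP_k$.
\end{cor}
\begin{proof}
The definition of $\partial$ and Lemmas \ref{lem:support} and \ref{lem:select} apply without change to functions with values in $[0,1]^q$. So if the conclusion fails, we get matrices $H=(H_1,\ldots,H_q)$ with $H_l\in\partial\{f_l\}$ such that $u\circ H$ is an arbitrarily long $(\alpha,\beta)$-ladder. Choose $\kappa>0$ so that $|u(z)-u(z')|\geq\beta-\alpha$ implies $\|z-z'\|_\infty\geq\kappa$, and divide $[0,1]^q$ into cubes of side at most $\kappa/3$. By Ramsey's theorem, we may assume that the entries of $H$ below the diagonal lie in one cube, and likewise those above. These two cubes are at least $\kappa/3$ apart in some coordinate $l$. There are finitely many choices of cubes, so some $\partial\{f_l\}$ satisfies Proposition \ref{prop:equiv}(2), a contradiction.
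\end{proof}

\begin{ex}\label{ex:cyl}
Let $\F$ be the class of all relations $\bigcap_{l\leq m}Z_l$, where $Z_l$ ignores the $l$-th coordinate. Suppose $H\in\partial\F$ and $H(i,j)=H(i',j')=1$. Let $c:[2]^k\to\{i,i'\}$ take the value $i'$ at one point $a$ and $i$ elsewhere, and write $H^c=\bigcap_lZ_l$. Then $(a,j)\in Z_m$ because $(a,j')\in Z_m$, and $(a,j)\in Z_l$ for $l\leq k$ because the same holds at the neighbor of $a$ in direction $l$. So $H(i',j)=1$. It follows that all nonzero rows of $H$ are equal, and $\dim_\gamma(\F)\leq1$.
\end{ex}

\section{Averages}\label{sec:averages}

Let $\Av(\F)$ be the class of functions $\int f^z\,d\nu(z)$, where $\nu$ is a probability measure and the $f^z\in\Fb$ have a common domain, at each point of which their value is measurable in $z$. This is the operation performed by a measure quantifier. On each finite domain, the arrays of $\Av(\F)$ form the convex hull of the compact set of arrays of $\F$.

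\begin{thm}\label{thm:av}
\leavevmode
\begin{enumerate}
\item The $I\times J$ matrices in $\partial\Av(\F)$ are exactly the convex combinations of the $I\times J$ matrices in $\partial\F$.
\item There is an absolute constant $C$ such that, for $\gamma,\eta\in(0,1]$,
\[\dim_{\gamma+\eta}(\Av(\F))\leq C\,\eta^{-2}\log(2/\eta)\,\dim_\gamma(\F).\]
\end{enumerate}
In particular, if $\F$ is $\NFOP_k$ then so is $\Av(\F)$.
\end{thm}
\begin{proof}
(1) Convex combinations of members of $\partial\F$ lie in $\partial\Av(\F)$, since $H\mapsto H^c$ is linear. Conversely, let $H\in\partial\Av(\F)$, and let $\Lambda(H')=\sum_i\Lambda_i(H'(i,\cdot))$ be any linear functional on $I\times J$ matrices. Put $\Phi_i(z)=\Lambda_i(z-H(i,\cdot))$. For each $c$, the affine function $g\mapsto\sum_a\Phi_{c(a)}(g(a,\cdot))$ vanishes at $H^c$. As $H^c$ is a convex combination of arrays of $\F$, this function is nonnegative at one of them. Lemma \ref{lem:select} now gives $H'\in\partial\F$ with $\Lambda(H')\geq\Lambda(H)$. So no hyperplane strictly separates $H$ from the compact convex hull in question.

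(2) Given (1), this is a statement about matrices. Bounds of this kind are known for $k=1$ (see \cite{AB}); we give a proof using the experts of Ben-David, P\'al and Shalev-Shwartz \cite{BPS}.

Let $d=\dim_\gamma(\F)<\infty$, and suppose that $\partial\Av(\F)$ contains a $(\gamma+\eta)$-tree of depth $D>d$, viewed as a matrix on $2^D\times2^{<D}$. For uniformly random $\sigma\in2^D$, put $\xi_l=2\sigma(l)-1$ and
\[L(H)=\E_\sigma\sum_{l<D}\xi_l\,H(\sigma,\sigma|l).\]
On our tree $L$ is at least $(\gamma+\eta)D/2$. By (1), $L(H)\geq(\gamma+\eta)D/2$ for some $H\in\partial\F$.

Fix $r\in\mathbb{R}$. Give an entry of $H$ the label $0$ if it is $\leq r$, the label $1$ if it is $\geq r+\gamma$, and no label otherwise. The rank of a set of rows is the greatest depth of a $\gamma$-tree using those rows, or $-1$ if the set is empty. For $\Theta\subseteq\{0,\ldots,D-1\}$ with $|\Theta|\leq d$, define $e_\Theta:2^{<D}\to\{0,1\}$ by moving along each branch with a set $S$ of rows, initially all of them. At a node $\tau$, let $S^0,S^1$ be the rows of $S$ labeled $0,1$ in column $\tau$, and let $S^v$ be the one of larger rank, with $v=0$ in a tie. If $|\tau|\notin\Theta$, set $e_\Theta(\tau)=v$ and keep $S$. If $|\tau|\in\Theta$, set $e_\Theta(\tau)=1-v$ and replace $S$ by $S^{1-v}$. This replacement lowers the rank of a nonempty $S$.

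Given $\sigma$, follow its branch, putting $l$ into $\Theta$ just when the row $\sigma$ lies in $S^{1-v}$. This row never leaves $S$, so $|\Theta|\leq d$. Also $e_\Theta(\sigma|l)$ is the label of $h_l=H(\sigma,\sigma|l)$ whenever there is one. Hence
\[\sum_l\xi_l\,\chi_{\{h_l\geq r+\gamma/2\}}\leq\max_\Theta\sum_l\xi_l\,e_\Theta(\sigma|l)+\#\{l:0\leq\xi_l(h_l-r-\gamma/2)<\gamma/2\}.\]
The maximum is over $K=\sum_{i\leq d}\binom Di$ martingales with increments bounded by $1$. Each has moment generating function at most $\exp(\lambda^2D/2)$, so the expected maximum is at most $\sqrt{2D\log K}$. Taking expectations and integrating over $r\in[-\gamma/2,1-\gamma/2]$ gives
\[L(H)\leq\sqrt{2D\log K}+\gamma D/2.\]
Thus $\eta^2D\leq8\log K$. This is impossible when $d=0$. Otherwise $K\leq(eD/d)^d$, so $D/d\leq8\eta^{-2}\log(eD/d)$, and the bound follows. The last assertion follows from Proposition \ref{prop:equiv}.
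\end{proof}

By Example \ref{ex:cyl}, the measure of an intersection of $k+1$ sets, each depending on $k$ of $k+1$ parameters, has $\dim_\eta=O(\eta^{-2}\log(2/\eta))$, uniformly in $k$. For $k=1$ this is the stability of $\mu(X_a\cap Y_b)$ which underlies \cite{Hr} and \cite[\S7.2]{GT}.

A theory is $\NFOP_k$ if all of its formulas are, with the variables divided into $k+1$ blocks in any way. The case $k=1$ of the next result is due to Ben Yaacov and Keisler \cite{BK}.

\begin{cor}\label{cor:rand}
If a complete first-order theory $T$ is $\NFOP_k$, then so is its Keisler randomization $T^R$.
\end{cor}
\begin{proof}
By quantifier elimination for $T^R$ \cite{BK}, every formula is a uniform limit of continuous combinations of the probabilities $\mathbb{P}[\varphi]$ of formulas $\varphi$ of $T$. (A variable of the event sort can be replaced by an event $[x=x']$, with $x,x'$ in the same block.) Given finitely many tuples in a model of $T^R$, every pattern of truth values of $\varphi$ on them which has positive probability is consistent with $T$. So each sample of $\mathbb{P}[\varphi]$ is a convex combination of samples of $\varphi$, and $\mathbb{P}[\varphi]$ is $\NFOP_k$ by Theorem \ref{thm:av}. Continuous combinations preserve $\NFOP_k$ by Corollary \ref{cor:comb}, and uniform limits do so by Definition \ref{df:fop}.
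\end{proof}

\section{Homogeneous Partitions}\label{sec:partitions}

\begin{df}
Let $\A$ be a $\sigma$-algebra of measurable sets, $P$ a measurable set, and $h$ a bounded measurable function. Put $h_P=\E(\chi_Ph\mid\A)/\E(\chi_P\mid\A)$, with $0/0=0$. We say that $P$ is \emph{$\epsilon$-homogeneous for $h$ over $\A$} if
\[\int_{P\cap Z}|h-h_P|\,d\mu\leq\epsilon\,\mu(P\cap Z)\quad\text{for all }Z\in\A.\]
Equivalently, $\E(\chi_P|h-h_P|\mid\A)\leq\epsilon\,\E(\chi_P\mid\A)$ almost everywhere.
\end{df}

\subsection{Slices}

Call $f\in\Fb$ \emph{measured} if its domain is $X\times Y$, where $X=X_1\times\cdots\times X_k$ is graded, and each slice $f_b$ is measurable. No measure on $Y$ is needed. In this subsection $\A=\B_{k,k-1}$ and $w(P)=\E(\chi_P\mid\A)$. We will often use that $w(P\cap Z)=\chi_Zw(P)$ for $Z\in\A$.

For the next two lemmas, fix a measured $f\in\Fb$ and $\gamma>0$ with $d=\dim_\gamma(\F)<\infty$. Given $0\leq\eta<1$, let $S(P,b,r)\in\A$ be the set where both
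\[w(P\cap\{f_b\leq r\})>\eta\,w(P)\quad\text{and}\quad w(P\cap\{f_b\geq r+\gamma\})>\eta\,w(P).\]
We say that $P$ is \emph{$\eta$-good} if $S(P,b,r)$ is null for all $b\in Y$ and $r\in\mathbb{R}$. The following is the splitting argument of Malliaris and Shelah \cite{MS}, carried out conditionally on $\A$.

\begin{lemma}\label{lem:good}
Every measurable $P$ has an $\eta$-good subset $P^*$ such that, almost everywhere on $\{w(P)>0\}$, we have $w(P^*)>0$ and $w(P^*)\geq\eta^dw(P)$.
\end{lemma}
\begin{proof}
We define sets $P_\tau$ for $\tau\in2^{\leq d+1}$, starting from $P_\emptyset=P$. Given $P_\tau$ with $|\tau|\leq d$, choose a sequence of pairs $(b,r)$ so that the union $S_\tau$ of the sets $S(P_\tau,b,r)$ has the largest possible measure. Then $S_\tau$ contains every set $S(P_\tau,b,r)$ up to a null set. For $x\in S_\tau$, let $(b_\tau(x),r_\tau(x))$ be the first pair in the sequence whose set contains $x$. This is a countably valued $\A$-measurable function. Put
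\begin{align*}
P_{\tau0}&=\{x\in P_\tau\cap S_\tau:f(x,b_\tau(x))\leq r_\tau(x)\},\\
P_{\tau1}&=\{x\in P_\tau\cap S_\tau:f(x,b_\tau(x))\geq r_\tau(x)+\gamma\}.
\end{align*}
Then $w(P_{\tau0})$ and $w(P_{\tau1})$ exceed $\eta\,w(P_\tau)$ almost everywhere on $S_\tau$.

Suppose that $\bigcap_{|\tau|\leq d}S_\tau$ is not null. It then has a subset $Z\in\A$ of positive measure on which all the $b_\tau$ and $r_\tau$ are constant. Apply Lemma \ref{lem:support} with these $b_\tau$ as columns. For almost every $x\in Z$ and every $\sigma\in2^{d+1}$ we have $w(P_\sigma)(x)>0$, so $\supp\nu_x$ contains a row satisfying all the inequalities along $\sigma$. These rows form a $\gamma$-tree of depth $d+1$ in $\partial\F$, which is impossible.

Order the nodes by length and then lexicographically, and let $Z_\tau\in\A$ be the set of $x$ for which $\tau$ is the first node with $x\notin S_\tau$. The $Z_\tau$ with $|\tau|\leq d$ partition $X$ up to a null set. Put $P^*=\bigcup_\tau(P_\tau\cap Z_\tau)$. On $Z_\tau$, the set $S(P^*,b,r)$ agrees with $S(P_\tau,b,r)$, which is null there. So $P^*$ is $\eta$-good. Finally, $Z_\tau\subseteq S_{\tau'}$ for every proper initial segment $\tau'$ of $\tau$, which gives the lower bounds on $w(P^*)$.
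\end{proof}

\begin{lemma}\label{lem:goodhom}
An $\eta$-good set is $(\gamma+2\eta)$-homogeneous over $\A$ for every $f_b$.
\end{lemma}
\begin{proof}
Let $P$ be $\eta$-good. Where $w(P)>0$, let $\lambda_x$ be the conditional distribution of $f_b$ given $\A$ and the event $P$. By Fubini's theorem, for almost every such $x$ we have $\lambda_x([0,r])\,\lambda_x([r+\gamma,1])\leq\eta$ for almost every $r$. The mean deviation of $\lambda_x$ from its mean is at most
\[\iint|t-t'|\,d\lambda_x\,d\lambda_x\leq\gamma+2\int_0^1\lambda_x([0,r])\,\lambda_x([r+\gamma,1])\,dr\leq\gamma+2\eta.\qedhere\]
\end{proof}

\begin{thm}\label{thm:main}
For any class $\F$, the following are equivalent:
\begin{enumerate}
\item $\F$ is $\NFOP_k$;
\item for every measured $f\in\Fb$ and $\epsilon\in(0,1]$, there is a finite partition of $X$ into sets which are $\epsilon$-homogeneous over $\B_{k,k-1}$ for every slice $f_b$.
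\end{enumerate}
If $\F$ is a class of relations, these are also equivalent to:
\begin{enumerate}
\item[(3)] for every measured $R\in\Fb$, there is a countable measurable partition of $X$ such that, on each part, every slice $R_b$ agrees almost everywhere with a set in $\B_{k,k-1}$.
\end{enumerate}
In (2), with $d=\dim_{\epsilon/2}(\F)$, one can take at most $(d+1)(8/\epsilon)^{d+1}$ parts. One can also arrange that, almost everywhere, $w(P)$ is either $0$ or at least $(\epsilon/8)^{2d+1}$ for each part $P$, and is nonzero for the first part.
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$: Take $\gamma=\epsilon/2$ and $\eta=\epsilon/8$; $d$ is finite by Proposition \ref{prop:equiv}. Starting from $L_0=X$, define
\[P_j=\big(L_{j-1}\cap\{w(L_{j-1})>\eta^{d+1}\}\big)^*,\qquad L_j=L_{j-1}\setminus P_j.\]
Then $w(P_1)\geq\eta^d$, each $w(P_j)$ is $0$ or at least $\eta^{2d+1}$, and $w(L_j)\leq\max\{(1-\eta^d)^j,\eta^{d+1}\}$. Put
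\[N=\lceil(d+1)\eta^{-d}\log(1/\eta)\rceil\leq(d+1)\eta^{-d-1}.\]
We have $w(L_N)\leq\eta^{d+1}\leq\eta\,w(P_1)$, so $P_1\cup L_N$ is $2\eta$-good. Since $\gamma+4\eta=\epsilon$, Lemma \ref{lem:goodhom} shows that $P_1\cup L_N,P_2,\ldots,P_N$ is the required partition.

$(1)\Rightarrow(3)$: Take $\gamma=1$ and $\eta=0$. By Lemma \ref{lem:good}, every set of positive measure has a $0$-good subset of positive measure. So a maximal disjoint family of $0$-good sets of positive measure is countable and covers $X$ up to a null set, which we add to one part. If $P$ is $0$-good, then $w(P\cap R_b)$ and $w(P\setminus R_b)$ are almost never both positive. Hence $R_b$ agrees almost everywhere on $P$ with $\{w(P\cap R_b)>0\}\in\A$.

$(2)\Rightarrow(1)$ and $(3)\Rightarrow(1)$: Suppose $\alpha<\beta$ witness $\FOP_k$. We find a measured $f\in\Fb$ such that no set of positive measure is $(\beta-\alpha)/4$-homogeneous for all slices. This refutes both (2) and (3).

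Applying Lemma \ref{lem:random} to a convergent weighted sum over the rationals $q\in(0,1)$, choose $c_n:[n]^k\to[n]$ so that $\|\chi_{\{c_n\geq qn\}}-(1-q)\|_{U^k}\to0$ for every such $q$. Take corresponding arrays on $[n]^k\times[n]$ from Definition \ref{df:fop}, and let $f$ be their ultraproduct. Let $b_q$ and $E_q$ be the ultraproducts of the columns $\lceil qn\rceil$ and of the sets $\{c_n\geq qn\}$. Then $w(E_q)=1-q$, and $f_{b_q}$ is $\geq\beta$ on $E_q$ and $\leq\alpha$ elsewhere.

Let $\mu(P)>0$. At almost every point, $q\mapsto w(P\cap E_q)$ is $1$-Lipschitz and decreases from $w(P)$ to $0$. So for some $q$ there is $Z\in\A$ of positive measure on which $w(P)>0$ and $w(P\cap E_q)/w(P)\in[1/3,2/3]$. For any bounded $\A$-measurable $g$,
\[\int_{P\cap Z}|f_{b_q}-g|\,d\mu\geq\int_Z\frac{w(P)}3\big((\beta-g)_++(g-\alpha)_+\big)\,d\mu\geq\frac{\beta-\alpha}3\,\mu(P\cap Z).\qedhere\]
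\end{proof}

Theorem \ref{thm:intro} is the case $\F=\{R\}$.

\subsection{Cells}

Now let $X_1\times\cdots\times X_m$ be graded and let $f\in\Fb$ be measurable on it. Write $\cE_i=\B_{m,[m]\setminus\{i\}}$, let $\cG_i$ be generated by the $\cE_j$ with $j\neq i$, and put $\cC=\B_{m,m-2}$. Note that $\cC\subseteq\cG_i$. Let $\A_i$ and $w_i$ be the objects $\A$ and $w$ for the product $\prod_{j\neq i}X_j$, whose subsets we identify with cylinders. Thus $\A_i\subseteq\cC$.

Lemma \ref{lem:slices}, with the $i$-th variable placed last, has two consequences.
\begin{enumerate}
\item[(a)] If $h$ is bounded and $\cE_i$-measurable, then $\E(h\mid\cG_i)=\E(h\mid\A_i)$, which is $\cC$-measurable.
\item[(b)] If $P\in\cE_i$ is $\epsilon$-homogeneous over $\A_i$ for every slice of $f$ in the $i$-th variable, then $P$ is $\epsilon$-homogeneous for $f$ over $\cG_i$.
\end{enumerate}
For (b), apply the lemma to $\chi_P$, to $\chi_Pf$, and then to $\chi_P|f-f_P|$.

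\begin{thm}\label{thm:cells}
Suppose $\F$ is totally $\NFOP_k$. For each $i\leq m$, let $\cP_i\subseteq\cE_i$ be the partition given by Theorem \ref{thm:main}(2) with the $i$-th variable last. Then every cell $C=P_1\cap\cdots\cap P_m$, with $P_i\in\cP_i$, is $m\epsilon$-homogeneous for $f$ over $\cC$, and $\E(\chi_C\mid\cC)=\prod_iw_i(P_i)$.

If $\F$ is a class of relations and the countable partitions of Theorem \ref{thm:main}(3) are used, then on each cell $f$ agrees almost everywhere with a set in $\cC$.
\end{thm}
\begin{proof}
The product formula follows from (a) by conditioning on $\cG_1,\ldots,\cG_m$ in turn.

Fix $Z\in\cC$ with $\mu(C\cap Z)>0$, and let $\lambda$ be the normalized restriction of $\mu$ to $C\cap Z$. Let $T_i$ be conditional expectation on $\cG_i$ with respect to $\lambda$. Since $C\cap Z$ is the intersection of $P_i$ with a set in $\cG_i$,
\[T_ih=\E(\chi_{P_i}h\mid\cG_i)/w_i(P_i)\quad\lambda\text{-almost everywhere},\]
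and (b) gives $\|f-T_if\|_{L^1(\lambda)}\leq\epsilon$.

Consider a product $h_0h_1\cdots h_m$ of bounded functions, where $h_0$ is $\cC$-measurable and $h_i$ is $\cE_i$-measurable. By (a), $T_i$ replaces $h_i$ by a $\cC$-measurable function and leaves the other factors alone. So $T_1\cdots T_m$ sends such products to $\cC$-measurable functions. Their linear combinations are dense in $L^1(\B_{m,m-1},\lambda)$, which contains $T_mf$. As $T_m^2=T_m$, the function $T_1\cdots T_mf$ is $\cC$-measurable. Each $T_i$ preserves conditional expectations on $\cC$, so this function is $\E_\lambda(f\mid\cC)=f_C$. Finally,
\[f-f_C=\sum_{i\leq m}T_1\cdots T_{i-1}(f-T_if),\]
and the $T_i$ are contractions of $L^1(\lambda)$, so $\|f-f_C\|_{L^1(\lambda)}\leq m\epsilon$. For the last assertion, run the same argument with $\epsilon=0$.
\end{proof}

We also recover the approximate statement of \cite[\S7.2]{GT} in every arity. Unlike the theorems above, this corollary can also be deduced from \cite{CT1}. As in \cite{GT}, an argument $(N)$ restricts the parameters to $N$.

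\begin{cor}\label{cor:meas}
\leavevmode
\begin{enumerate}
\item A measurable $\NFOP_k$ function on a graded product $X_1\times\cdots\times X_m$ agrees almost everywhere with a $\B_{m,k}$-measurable function.
\item Let $\mathfrak{N}$ be a countable elementary substructure of a Fubini structure of total measure $1$, and let $R\in\B_m(N)$. Then $R$ lies in $\B_{m,k}(N)$ up to a null set if and only if it is a limit in measure of $N$-definable $\NFOP_k$ sets.
\end{enumerate}
\end{cor}
\begin{proof}
(1) By Theorem \ref{thm:main} and (b) with $i=m$, the function $f$ is within $\epsilon$ in $L^1$ of $\sum_P\chi_Pf_P$, where $P\in\cE_m$ and $f_P$ is $\cG_m$-measurable.

(2) The definable sets in the Boolean algebra generating $\B_{m,k}(N)$ are $\NFOP_k$, by Example \ref{ex:cyl} and Corollary \ref{cor:comb}. The converse follows from (1) and the first lemma of \cite[\S7.3]{GT}, by which $\E(\chi_R\mid\B_{m,k}(N))=\E(\chi_R\mid\B_{m,k})$.
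\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Hypergraph Regularity}

\begin{df}
An \emph{$\ell$-system} on $V_1\times\cdots\times V_m$ consists of a partition of $V_I=\prod_{i\in I}V_i$ for each $I\subseteq[m]$ with $|I|=\ell$. Its \emph{size} is the largest number of parts in one of these partitions. Its \emph{cells} are the nonempty sets obtained by choosing a part from each partition and intersecting the corresponding cylinders. A \emph{refinement} is obtained by refining each partition.

A finite set $D$ is \emph{$\epsilon$-homogeneous} for $f$ if it is empty or the mean absolute deviation of $f$ from its mean on $D$ is at most $\epsilon$.
\end{df}

For a relation of density $p$ on $D$, this deviation is $2p(1-p)$, so homogeneity says that $p$ is close to $0$ or $1$.

\begin{thm}\label{thm:finite}
Let $k\geq2$. A class $\F$ is totally $\NFOP_k$ if and only if the following holds. For every $\epsilon\in(0,1]$ there is an $N$ such that, for every $\delta>0$ and every $F:\mathbb{N}\to\mathbb{N}$ with $F(t)\geq t$, there is a $T$ with this property:
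\begin{quote}
Every array $f$ of $\F$ has a $k$-system $\cP$ of size at most $N$ and a $(k-1)$-system $\cQ$ of size $t\leq T$ such that, for each refinement $\cQ'$ of $\cQ$ of size at most $F(t)$, the bad cells of $\cQ'$ have total measure at most $\delta$. Here $Z$ is \emph{bad} if $C\cap Z$ fails to be $\epsilon$-homogeneous for $f$ for some cell $C$ of $\cP$.
\end{quote}
One can take $N\leq(d+1)(40m/\epsilon)^{d+1}$, where $d$ is the largest value of $\dim_{\epsilon/(10m)}(\F)$ over the $m$ choices of last variable.
\end{thm}
\begin{proof}
Suppose $\F$ is totally $\NFOP_k$, but no $T$ works for some $\epsilon,\delta,F$ and the stated $N$. Choose a counterexample $f_T$ for each $T$, and let $f\in\Fb$ be their ultraproduct. Put $\epsilon_0=\epsilon/5$. Theorems \ref{thm:main} and \ref{thm:cells}, applied with $\epsilon_0/m$, give partitions $\cP_i$ with at most $N$ parts whose cells are $\epsilon_0$-homogeneous over $\cC$. For $P\in\cP_i$, put $S_P=\{w_i(P)>0\}$; this contains $P$ up to a null set, and it is conull for the first part. For $C=\bigcap_iP_i$, put $S_C=\bigcap_iS_{P_i}$. There is a $\rho\in(0,1]$ such that $\E(\chi_C\mid\cC)\geq\rho$ on $S_C$ for all $C$. Set $\theta=\epsilon_0\rho/4$.

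We now approximate these objects by internal ones. Approximate each $S_P$ by a Boolean combination $S'_P$ of internal sets, each depending on $k-1$ of the coordinates other than $i$, using the whole space for the first part. Approximate $\cP_i$ by an internal partition with parts $P'$. By moving $P'\setminus S'_P$ into the first part, we may assume $P'\subseteq S'_P$. Define $C'$ and $S'_C$ accordingly. Choose an internal $(k-1)$-system $\cQ$ such that each $S'_P$ is a union of its cells, and each $f_C$ is approximated in $L^1$ by a $[0,1]$-valued function $g_C$ constant on its cells. We can do all this so accurately that
\[u=\sum_C\big(\chi_{C\triangle C'}+\chi_{S_C\triangle S'_C}+|f_C-g_C|\big)\]
has integral less than $\theta\delta/2$. The sum is over all choices of $P_1,\ldots,P_m$.

Let $\cQ'$ be any finite internal refinement of $\cQ$. Apart from cells of total measure at most $\delta/2$, each cell $Z$ of $\cQ'$ has $\mu(Z)>0$ and $\int_Zu\,d\mu\leq\theta\mu(Z)$. Consider such a $Z$, and suppose $C'\cap Z\neq\emptyset$. Then $Z\subseteq S'_C$, so $\mu(C\cap Z)\geq\rho(1-\theta)\mu(Z)$, and hence $\mu(C'\cap Z)\geq\rho\mu(Z)/2$. It follows that
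\begin{align*}
\int_{C'\cap Z}|f-g_C|\,d\mu&\leq\epsilon_0\mu(C\cap Z)+\theta\mu(Z)\\
&\leq\epsilon_0\mu(C'\cap Z)+2\theta\mu(Z)\leq2\epsilon_0\mu(C'\cap Z).
\end{align*}
As $g_C$ is constant on $Z$, the set $C'\cap Z$ has positive measure and the mean deviation of $f$ on it is at most $4\epsilon_0<\epsilon$.

The internal partitions are ultraproducts of systems $\cP_T$ and $\cQ_T$. For almost every $T$, these have sizes at most $N$ and exactly $t\leq T$, where $t$ is the size of $\cQ$. So $\cQ_T$ has a refinement of size at most $F(t)$ whose bad cells have measure greater than $\delta$. Apply the previous paragraph to the ultraproduct of these refinements. By \L o\'s's theorem, for almost every $T$ the bad cells have measure less than $\delta$, a contradiction.

For the converse, suppose $\alpha<\beta$ witness $\FOP_k$, say for the last variable, and suppose that the stated property holds. Take $N$ for $\epsilon=(\beta-\alpha)/9$, put $s=8N$, and take $T$ for $\delta=1/2$ and $F(t)=s(Nt)^{sk}$. Fix $0<\theta<1/(8sF(T)^k)$. By Lemmas \ref{lem:gowers} and \ref{lem:random}, for large $n$ there is $c:[n]^k\to[s]$ with
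\begin{equation}\label{eq:qr}
\mu(Z\cap\{c=j\})\leq\mu(Z)/s+\theta
\end{equation}
for all $j$ and all cylinder intersections $Z$. Let $f$ be the corresponding array on $[n]^k\times[s]$, and take $\cP$ and $\cQ$ for $f$.

For $I\subseteq[k]$ with $|I|=k-1$, form the common refinement of the following partitions of $V_I$: the one in $\cQ$; the $s$ slices of the partition of $V_{I\cup\{m\}}$ in $\cP$; and the $s$ slices of each partition of $V_{I'\cup\{m\}}$ in $\cQ$, for $I'\subset I$ with $|I'|=k-2$. This gives a $(k-1)$-system $\cR$ on $[n]^k$ of size at most $(Nt)^{sk}$. Refining the remaining partitions of $\cQ$ by the last coordinate, we obtain a refinement $\cQ'$ of size at most $F(t)$. Its cells are the sets $Z\times\{j\}$, with $Z$ a cell of $\cR$. The cells of $\cP$ cut such a set into the pieces $(P\cap Z)\times\{j\}$, where $P$ ranges over the partition of $[n]^k$ in $\cP$.

For nonempty $P\cap Z$, let $j_0$ be least such that $c\leq j_0$ on at least an eighth of $P\cap Z$, and let $j_1$ be greatest such that $c\geq j_1$ on at least an eighth. Then $j_0\leq c\leq j_1$ on at least three quarters of $P\cap Z$. If $j_0<j\leq j_1$, the mean deviation of $f$ on $(P\cap Z)\times\{j\}$ is at least $(\beta-\alpha)/8$, so $Z\times\{j\}$ is bad. Thus, if $B(Z)$ is the number of $j$ with $Z\times\{j\}$ bad, some set of at most $B(Z)+N$ values of $c$ accounts for three quarters of $Z$. By \eqref{eq:qr},
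\[\tfrac34\mu(Z)\leq(B(Z)+N)\mu(Z)/s+s\theta.\]
Summing over the at most $F(T)^k$ cells of $\cR$, the bad cells have measure at least $\frac34-\frac18-s\theta F(T)^k>\frac12$. This is a contradiction.
\end{proof}

\begin{rmk}
When $k=2$, $\cQ$ partitions the vertices and $\cP$ partitions the pairs. If $F$ grows fast enough, we may take $\cQ'$ to be a Szemer\'edi partition for the parts of $\cP$. Every triad is then homogeneous, with regular underlying graphs, outside a small set of triples of vertex classes. This is the linear error of \cite{TW2}, apart from the equitability conventions used there, which we do not impose.

For relations, $N$ is polynomial in $1/\epsilon$ and independent of $\delta$ and $F$. For $k=2$, Terry \cite{Te} obtained a polynomial bound on the partition of pairs from bounded $\mathrm{VC}_2$-dimension, a hypothesis which does not give linear error. Our proof yields no bound on $T$.
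\end{rmk}

\subsection{Gowers Norms and Polynomials}

Fix a prime $p$. A \emph{polynomial of degree at most $\ell$} on $\mathbb{F}_p^n$ will mean a map $P:\mathbb{F}_p^n\to\mathbb{R}/\mathbb{Z}$, with $P(0)=0$, all of whose $(\ell+1)$-fold differences vanish. Its \emph{phase} is $\phi_P=e^{2\pi iP}$. When $p>\ell$, these are the ordinary polynomials without constant term, divided by $p$. We use the following results of Tao and Ziegler \cite{TZ}.
\begin{itemize}
\item The values of $P$ lie in a finite subgroup depending only on $p$ and $\ell$. If $\ell\geq1$, then $pP$ has degree at most $\ell-1$.
\item (Inverse theorem.) For each $\delta>0$ there is a $\kappa=\kappa(p,\ell,\delta)>0$ such that, whenever $g:\mathbb{F}_p^n\to[-1,1]$ and $\|g(x_1+\cdots+x_{\ell+1})\|_{U^{\ell+1}}\geq\delta$, some $P$ of degree at most $\ell$ has $|\int g\overline{\phi_P}\,d\mu|\geq\kappa$.
\end{itemize}

\begin{thm}\label{thm:arith}
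Let $\mathcal{S}$ be a family of sets $A\subseteq\mathbb{F}_p^n$, with $n$ varying, such that the class of relations $x_1+\cdots+x_{k+1}\in A$ is $\NFOP_k$. For every $F:\mathbb{N}\to(0,1)$ there is a $T$ such that each $A\in\mathcal{S}$ admits polynomials $\vec P=(P_1,\ldots,P_r)$ of degree at most $k$ and $\vec Q=(Q_1,\ldots,Q_t)$ of degree at most $k-1$, with $0\leq r,t\leq T$, for which the following holds. Apart from level sets of total measure at most $F(r)$, every level set $Z$ of $\vec Q$ satisfies:
\begin{enumerate}
\item $\vec P$ divides $Z$ into exactly $p^r$ pieces, each of measure $(1\pm F(r))p^{-r}\mu(Z)$;
\item on every one of these pieces, the density of $A$ is less than $F(r)$ or greater than $1-F(r)$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose there is a counterexample for each $T$, and let $A\subseteq G$ be their ultraproduct. Let $\cZ_\ell$ be the $\sigma$-algebra on $G$ generated by the internal polynomials of degree at most $\ell$, and write $\Sigma$ for the sum map from any power of $G$ to $G$. For bounded measurable $g$,
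\begin{equation}\label{eq:factor}
\E(g\circ\Sigma\mid\B_{\ell+1,\ell})=\E(g\mid\cZ_\ell)\circ\Sigma.
\end{equation}
Indeed, if $P$ has degree at most $\ell$, then $P(x_1+\cdots+x_{\ell+1})$ is a signed sum of values of $P$ at proper subsums, so the right side is $\B_{\ell+1,\ell}$-measurable. For real $g$, the function $(g-\E(g\mid\cZ_\ell))\circ\Sigma$ has Gowers norm zero by the inverse theorem and \L o\'s's theorem, and Lemma \ref{lem:gowers} applies. The complex case follows by linearity.

By \eqref{eq:factor} and Corollary \ref{cor:meas}, $A$ lies in $\cZ_k$ up to a null set. Let $\cD$ be generated by $\cZ_{k-1}$ and all translates of $A$. Both $\cZ_{k-1}$ and $\cD$ are translation invariant. For the rest of the proof, measurability is understood up to null sets.

\begin{claim}
Let $\cE$ be $\cZ_{k-1}$ or $\cD$, and let $P$ be an internal polynomial of degree at most $k$. Then $\phi_P$ is $\cE$-measurable or $\E(\phi_P\mid\cE)=0$.
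\end{claim}
\begin{proof}
Translating $\phi_P$ multiplies it by a $\cZ_{k-1}$-measurable function of modulus one. So $g=\overline{\phi_P}\,\E(\phi_P\mid\cE)$ agrees almost everywhere with each of its translates. By Fubini's theorem $\iint|g(x)-g(y)|=0$, so $g$ is constant. The two alternatives correspond to this constant being nonzero or zero.
\end{proof}

Let $W$ be the group of internal polynomials of degree at most $k$ with $\cD$-measurable phase, and $W_0$ the subgroup with $\cZ_{k-1}$-measurable phase. Since $pW\subseteq W_0$, the quotient $W/W_0$ is a vector space over $\mathbb{F}_p$.

\begin{claim}
$W/W_0$ is finite.
\end{claim}
\begin{proof}
By Theorem \ref{thm:main}(3), there is a set $D\subseteq G^k$ of positive measure on which each $\Sigma^{-1}(A-b)$ agrees almost everywhere with a set in $\B_{k,k-1}$. The sets $B\subseteq G$ such that $\Sigma^{-1}(B)$ has this property form a $\sigma$-algebra, which therefore contains $\cD$. So for each $P\in W$ there is a $\B_{k,k-1}$-measurable $u_P$ of modulus one such that $\psi_P=\overline{u_P}\cdot(\phi_P\circ\Sigma)$ equals $1$ almost everywhere on $D$.

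If $P-P'\notin W_0$, then $\E(\phi_{P-P'}\circ\Sigma\mid\B_{k,k-1})=0$ by Claim 1 and \eqref{eq:factor}, so $\psi_P$ and $\psi_{P'}$ are orthogonal. Each $\psi_P$ has inner product $\mu(D)$ with $\chi_D$. Bessel's inequality gives $|W/W_0|\leq1/\mu(D)$.
\end{proof}

Let $P_1,\ldots,P_r$ represent a basis of $W/W_0$. The phases of degree at most $k$ span a dense subspace of $L^2(\cZ_k)$, which contains $\chi_A$. Conditioning on $\cD$ and using Claim 1, we see that $\chi_A$ is in the closed span of the phases from $W$. Hence $A$ is measurable with respect to $\cZ_{k-1}$ and $\vec P$ together. That is, for each of the finitely many values $z$ of $\vec P$, there is $A_z\in\cZ_{k-1}$ which agrees with $A$ almost everywhere on $\{\vec P=z\}$.

Choose internal polynomials $\vec Q$ of degree at most $k-1$, including all the $pP_i$, so that each $A_z$ is closely approximated by a union of level sets of $\vec Q$. By Markov's inequality, we can arrange that, apart from level sets of total measure less than $F(r)/2$, every level set $Z$ has positive measure and each $A_z$ has density within $F(r)/2$ of $0$ or $1$ on $Z$.

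On such a $Z$, the values of $\vec P$ lie in one coset of $(p^{-1}\mathbb{Z}/\mathbb{Z})^r$. For nonzero $\lambda\in\{0,\ldots,p-1\}^r$ we have $\lambda\cdot\vec P\notin W_0$, so by Claim 1 its phase has integral zero on every set in $\cZ_{k-1}$. By Fourier inversion, $\vec P$ is uniformly distributed over that coset on every subset of $Z$ of positive measure which lies in $\cZ_{k-1}$. So the $p^r$ pieces of $Z$ have equal measure, and the density of $A$ on $Z\cap\{\vec P=z\}$ is the density of $A_z$ on $Z$.

By \L o\'s's theorem, (1) and (2) hold with these fixed $r$ and $t$ in almost all of the finite groups, outside level sets of total measure at most $F(r)$. This contradicts their choice.
\end{proof}

\end{document}
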